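\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\def\ma{\mathcal{A}}
\def\mb{\mathcal{B}}
\def\mf{\mathcal{F}}
\def\mg{\mathcal{G}}
\def\mn{\mathcal{N}}
\def\mx{\mathcal{X}}
\def\my{\mathcal{Y}}
\def\bs{\setminus}
\def\uu{U^{[ck]}_{c,k}}
\def\ge{\geqslant}
\def\le{\leqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}
\newtheorem{con}{Construction}

\begin{document}

\title{\bf A complete cross-intersection theorem for\\ uniform partitions and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the partitions of a $ck$-set into $k$ blocks of size $c$. We determine, for every $c\ge2$ and all $k$ and $t$, the maximum product of the sizes of two cross $t$-intersecting families of such partitions. It is attained by taking the partitions that contain at least $a$, respectively at least $b$, of $a+b-t$ fixed blocks, for suitable $a$ and $b$. For $c\ge3$ every extremal pair has this form. We deduce the exact range in which stars are extremal when $k-t$ is large. The pairs with maximum sum of sizes are also characterized for all parameters.
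\end{abstract}

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if any two of its members have at least $t$ common elements. By the Erd\H{o}s-Ko-Rado theorem \cite{EKR}, when $n$ is large, a largest $t$-intersecting family of $k$-subsets of $[n]:=\{1,\dots,n\}$ is a \emph{star}, that is, it consists of all $k$-sets containing a fixed $t$-set. For smaller $n$ this is false. The complete intersection theorem of Ahlswede and Khachatrian \cite{AK} covers all $n$: the maximum is attained by the $k$-sets containing at least $t+r$ elements of $[t+2r]$, for some $r$.

Two families $\mf$ and $\mg$ are \emph{cross $t$-intersecting} if $|F\cap G|\ge t$ whenever $F\in\mf$ and $G\in\mg$. One then asks for the maximum of $|\mf||\mg|$, see \cite{Pyber,ZW}, or of $|\mf|+|\mg|$ with both families non-empty, see \cite{WZ}.

This paper concerns these questions for uniform partitions. A \emph{block} is a $c$-subset of $[ck]$, and $U^{[ck]}_{c,\ell}$ denotes the collection of all sets of $\ell$ pairwise disjoint blocks. The members of $\uu$ are the \emph{$c$-uniform partitions} of $[ck]$. For $c=2$ they are the perfect matchings of $K_{2k}$. Meagher and Moura \cite{MM} showed that stars are the largest $t$-intersecting subfamilies of $\uu$ when $c$ or $k$ is large, and conjectured an analogue of the complete intersection theorem. For $c=2$, Godsil and Meagher \cite{GM} conjectured that stars are largest whenever $2k\ge3t+2$. See \cite{FMS} for $t=2$, and \cite{Lindzey} for fixed $t$ and large $k$. For permutations, following the work of Ellis, Friedgut and Pilpel \cite{EFP}, a complete intersection theorem in all sufficiently large symmetric groups was obtained by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}.

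Cross $t$-intersecting subfamilies of $\uu$ were studied by Yao, Cao and Zhang \cite{YCZ}. Assuming that $c\ge3$, $k\ge t+2$ and
\begin{equation}\label{old}
c\ge3+2\log_2t\quad\text{or}\quad k\ge2t+2,
\end{equation}
they proved that two equal stars maximize the product, and they found the pairs maximizing the sum. They also obtained a Hilton-Milner type theorem. Wen and Lv \cite{WL} proved that stars maximize the product in every sufficiently spread set system. These results on the unrestricted product apply only where stars are extremal. Here we solve the product problem for all parameters.

Distinct partitions share at most $k-2$ blocks, so the problem is trivial unless $k\ge t+2$. Let
$$P(n)=\frac{(cn)!}{(c!)^n\,n!},\qquad D(n,j)=\sum_{i=0}^j(-1)^i\binom jiP(n-i).$$
Thus a $cn$-set has $P(n)$ partitions into blocks of size $c$, and $D(n,j)$ of them contain none of $j$ given disjoint blocks.

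\begin{con}\label{con}
Let $a,b\ge t$ be integers with $m:=a+b-t\le k$, and let $M\in U^{[ck]}_{c,m}$. Write
$$\mn(M,a)=\left\{F\in\uu:|F\cap M|\ge a\right\}.$$
Then $\mn(M,a)$ and $\mn(M,b)$ are cross $t$-intersecting, and we call them a \emph{Frankl pair}. The size of $\mn(M,a)$ is
$$N(m,a)=\sum_{i=a}^m\binom miD(k-i,m-i).$$
\end{con}

Our main result is the following.

\begin{thm}\label{main}
Let $c$, $k$ and $t$ be positive integers with $c\ge3$ and $k\ge t+2$. Then every pair of cross $t$-intersecting subfamilies of $\uu$ with maximum product of sizes is a Frankl pair. In particular, this maximum equals
\begin{equation}\label{max}
\max\big\{N(a+b-t,a)\,N(a+b-t,b):\ a,b\ge t,\ a+b\le k+t\big\}.
\end{equation}
\end{thm}

The same formula holds for perfect matchings, although the proof needs a further idea.

\begin{thm}\label{matchings}
Let $c=2$, and let $k$ and $t$ be positive integers with $k\ge t+2$. Then the maximum product of the sizes of two cross $t$-intersecting subfamilies of $\uu$ equals \eqref{max}.
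\end{thm}

For $c=2$ we do not classify the extremal pairs, and they need not be Frankl pairs. When $(k,t)=(3,1)$, the three even and the three odd perfect matchings of $K_{3,3}$ attain the maximum $9$. Pairs with $a\ne b$ cannot be omitted from \eqref{max}. For example, when $(c,k,t)=(3,6,4)$, stars give $100$, while the maximum is $136$ and is attained at $(a,b)=(6,4)$.

From these theorems we obtain the exact point at which stars stop being extremal.

\begin{thm}\label{stars}
For each $c\ge2$ there is $d_0$ with the following property. If $k-t\ge d_0$, then the maximum product of the sizes of two cross $t$-intersecting subfamilies of $\uu$ equals $P(k-t)^2$ if and only if
$$t<\binom{c(k-t)-1}{c-1}.$$
In this range, for $c\ge3$, it is attained only by two equal stars.
\end{thm}

So for fixed $c$ and large $t$, the threshold for $k-t$ has order $t^{1/(c-1)}$, whereas \eqref{old} requires $k-t\ge t+2$. For $c=2$ the condition is $2k\ge3t+2$, the range in the conjecture of Godsil and Meagher.

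Our last result removes the assumptions $c\ge3$ and \eqref{old} from the sum theorem of \cite{YCZ}. As explained there, the maximum value can be obtained from \cite{WZ}. What is new is the characterization.

\begin{thm}\label{sum}
Let $c$, $k$ and $t$ be positive integers with $c\ge2$ and $k\ge t+2$. If two non-empty cross $t$-intersecting subfamilies of $\uu$ have maximum sum of sizes, then they are $\{C\}$ and $\mn(C,t)$ for some $C\in\uu$.
\end{thm}

The main step is to show that, in an extremal pair, the required intersections all take place inside one partition. For $c\ge3$ we compare the pair with a new one built from a random colouring of the blocks. For $c=2$ we use a version of the fixing operation of Cameron and Ku \cite{CK}. A single fixing may lose members, but we show that the gains outweigh the losses on average over all edges. What remains is a weighted problem for sets. We solve it with shifting \cite{EKR,Frankl} and with two-family forms of the generating set and pushing-pulling methods of Ahlswede and Khachatrian \cite{AK,AK2}. Generating sets were applied to products of sizes in \cite{ZW}.

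Theorems \ref{main} and \ref{matchings} are proved in Sections \ref{S2} and \ref{S3}, and Theorems \ref{stars} and \ref{sum} in Section \ref{S4}. The elementary estimates that we need are collected in Section \ref{S5}.

\section{Proof of Theorem \ref{main}}\label{S2}

From now on $c\ge2$ and $k\ge t+2$. A \emph{pair} $(\mf,\mg)$ always means two non-empty cross $t$-intersecting families. It is \emph{maximal} if neither family can be enlarged, and \emph{optimal} if $|\mf||\mg|$ is maximum. Optimal pairs are maximal. A set $S$ of blocks is a \emph{$t$-cover} of $\mg$ if $|S\cap G|\ge t$ for all $G\in\mg$. We write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\bs\{e\}$. Definitions and statements made for the first family of a pair apply to the second by symmetry.

A partition $K\in\uu$ is a \emph{kernel} of $(\mf,\mg)$ if $|F\cap G\cap K|\ge t$ for all $F\in\mf$ and $G\in\mg$.

\subsection{The existence of a kernel}

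For $S\in U^{[ck]}_{c,k-2}$, the \emph{cell} of $S$ is the set of all members of $\uu$ containing $S$. It has $P(2)\ge3$ members.

\begin{lem}\label{cell}
Let $(\mf,\mg)$ be a maximal pair and $S,S'\in U^{[ck]}_{c,k-2}$. Then the following hold.
\begin{itemize}
\item[\rm(i)] A set of disjoint blocks shares a block outside $S$ with at most one member of the cell of $S$.
\item[\rm(ii)] If $\mf$ contains two members of the cell of $S$, then $S$ is a $t$-cover of $\mg$, and $\mf$ contains the whole cell.
\item[\rm(iii)] If $\mf$ contains the cell of $S$ and $\mg$ contains the cell of $S'$, then $|S\cap S'|\ge t$.
\end{itemize}
\end{lem}
\begin{proof}
Blocks outside $S$ taken from different members of the cell are distinct, non-complementary $c$-subsets of a $2c$-set, so they intersect. This gives (i). In (ii), each $G\in\mg$ therefore meets one of the two members only in blocks of $S$. In (iii), $S$ shares $t$ blocks with every member of the cell of $S'$, and we apply (i) again.
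\end{proof}

Call two points $x,y\in[ck]$ \emph{equivalent} if $x=y$ or the transposition $(x\,y)$ preserves both $\mf$ and $\mg$. This is an equivalence relation, and a \emph{class} means one of its classes.

\begin{lem}\label{classes}
Let $(\mf,\mg)$ be a pair. Any $F\in\mf$ and $G\in\mg$ share at least $t$ blocks that are unions of classes.
\end{lem}
\begin{proof}
Choose $F'\in\mf$ such that $F'\cap G\subseteq F\cap G$ and $F'\cap G$ is minimal. Suppose that $e\in F'\cap G$ is not a union of classes, and take equivalent points $x\in e$ and $y\notin e$. The two new blocks of $(x\,y)F'\in\mf$ meet $e$ and differ from $e$, so they are not in $G$. Hence $(x\,y)F'\cap G\subseteq(F'\cap G)-e$, a contradiction.
\end{proof}

Given distinct points $x$ and $y$, write $\partial\mf=\{F\in\mf:(x\,y)F\notin\mf\}$. If a partition $F$ has $x$ and $y$ in different blocks, we say that it \emph{separates} them, and let $F^-$ be the set of its other $k-2$ blocks. Every member of $\partial\mf$ separates $x$ and $y$.

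\begin{lem}\label{boundary}
Let $(\mf,\mg)$ be a maximal pair and $F\in\partial\mf$. Then the following hold.
\begin{itemize}
\item[\rm(i)] $F$ is the only member of $\mf$ in the cell of $F^-$.
\item[\rm(ii)] $F^-$ is a $t$-cover of $\mg\bs\partial\mg$.
\item[\rm(iii)] If $G\in\partial\mg$ and no block of $F\cap G$ contains $x$ or $y$, then $|F^-\cap G^-|\ge t$.
\end{itemize}
\end{lem}
\begin{proof}
The cell of $F^-$ contains $(x\,y)F$, so (i) follows from Lemma \ref{cell} (ii). Let $G\in\mg\bs\partial\mg$. If $G$ does not separate $x$ and $y$, then $F\cap G\subseteq F^-$. If it does, then $G$ and $(x\,y)G$ are distinct members of $\mg$ in the cell of $G^-$. Thus $|F\cap G^-|\ge t$, and $F\cap G^-\subseteq F^-$. This proves (ii), and (iii) is immediate.
\end{proof}

\begin{lem}\label{kernel}
If $c\ge3$, then every optimal pair has a kernel.
\end{lem}
\begin{proof}
Let $(\mf,\mg)$ be optimal and let $x,y$ be inequivalent points. Put $\xi=|\partial\mf|/|\mf|$ and $\eta=|\partial\mg|/|\mg|$. These are not both zero.

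Suppose that $\mx\subseteq\partial\mf$ and $\my\subseteq\partial\mg$, and that no block containing $x$ or $y$ occurs both in a member of $\mx$ and in a member of $\my$. Delete $\partial\mf$ from $\mf$, and for each $F\in\mx$ add six members of the cell of $F^-$ that separate $x$ and $y$. This is possible because $\binom{2c-2}{c-1}\ge6$. Do the same with $\mg$ and $\my$. By Lemma \ref{boundary}, the new families are cross $t$-intersecting, and their sizes are $|\mf\bs\partial\mf|+6|\mx|$ and $|\mg\bs\partial\mg|+6|\my|$. Hence
\begin{equation}\label{move}
\left(1-\xi+\frac{6|\mx|}{|\mf|}\right)\left(1-\eta+\frac{6|\my|}{|\mg|}\right)\le1.
\end{equation}
Taking $(\mx,\my)=(\partial\mf,\emptyset)$ and $(\emptyset,\partial\mg)$, and using Lemma \ref{two} with $p=q=5$, we get
\begin{equation}\label{gap}
\xi,\eta\ge\tfrac45.
\end{equation}

Call a block \emph{popular} if it occurs in more than $|\mf|/5$ members of $\mf$. By \eqref{gap}, any two inequivalent points are separated by at least $4|\mf|/5$ members. So every popular block is contained in a class.

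We show that $x$ or $y$ lies in a popular block. Suppose not. Then each $G\in\mg$ shares a block containing $x$ or $y$ with at most $2|\mf|/5$ members of $\mf$. Colour all blocks red or blue, independently and uniformly. Let $\mx$ consist of the members of $\partial\mf$ whose blocks at $x$ and $y$ are both red, and let $\my$ consist of the members of $\partial\mg$ whose blocks at $x$ and $y$ are both blue. Then \eqref{move} applies. Each member of $\partial\mf$ or $\partial\mg$ is selected with probability $1/4$. If $F\in\partial\mf$ and $G\in\partial\mg$ share no block at $x$ or $y$, both are selected with probability $1/16$. So the expectation of the left side of \eqref{move} is at least
$$\left(1+\frac\xi2\right)\left(1+\frac\eta2\right)-\frac{36}{16}\cdot\frac25\ge\frac{49}{25}-\frac9{10}>1,$$
a contradiction.

It follows that, of any two classes, at least one has size at least $c$. Therefore a block that is a union of classes is a single class. By Lemma \ref{classes}, any partition containing all classes of size $c$ is a kernel.
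\end{proof}

\subsection{Optimal pairs with a kernel}

For $A\subseteq[k]$ put $w(A)=D(k-|A|,k-|A|)$, and for $\ma\subseteq2^{[k]}$ put $w(\ma)=\sum_{A\in\ma}w(A)$. If the blocks of $K\in\uu$ are identified with $1,\dots,k$, then $w(A)$ is the number of partitions $F$ with $F\cap K=A$. We have $w([k])=1$, and sets of size $k-1$ have weight $0$. Since $D(2,2)>0$, Lemma \ref{growth} gives
\begin{equation}\label{weight}
w(A-e)\ge4w(A)\quad\text{and}\quad w(A-e)>0\qquad\text{whenever }e\in A\ne[k].
\end{equation}

A pair $(\ma,\mb)$ of subfamilies of $2^{[k]}$ is \emph{$w$-optimal} if both are closed under taking supersets and $w(\ma)w(\mb)$ is maximum among all pairs. It is a \emph{threshold pair} if
$$\ma=\{A:|A\cap M|\ge a\},\qquad\mb=\{B:|B\cap M|\ge b\}$$
for some $M\subseteq[k]$ and $a,b\ge t$ with $a+b=|M|+t$. For $e\in[k]$, write
$$\ma^e=\{A\in\ma:e\in A,\ A-e\notin\ma\}.$$

\begin{lem}\label{dominant}
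Let $(\ma,\mb)$ be $w$-optimal and $[k]\notin\ma^e\cup\mb^e$. Let $\mx\subseteq\ma^e$ and $\my\subseteq\mb^e$, not both empty. Suppose that, for $A\in\ma^e$ and $B\in\mb^e$ with $|A\cap B|=t$, we have $A\in\mx$ if and only if $B\in\my$. Then $w(\mx)\ge\frac34w(\ma)$ and $w(\my)\ge\frac34w(\mb)$.
\end{lem}
\begin{proof}
If $A\in\mx$, $B\in\mb$ and $|(A-e)\cap B|<t$, then $|A\cap B|=t$ and $B\in\mb^e$, so $B\in\my$. Hence $\ma\cup\{A-e:A\in\mx\}$ and $\mb\bs\my$ are cross $t$-intersecting. The same holds with the roles exchanged. By \eqref{weight} and optimality, $\xi=w(\mx)/w(\ma)$ and $\eta=w(\my)/w(\mb)$ are not both zero, and they satisfy the hypotheses of Lemma \ref{two} with $p=q=4$.
\end{proof}

For $e<f$, the \emph{$(e,f)$-shift} of $\ma$ replaces each $A\in\ma$ with $f\in A$ and $e\notin A$ by $A-f+e$, unless that set is already in $\ma$. A family unchanged by all shifts is \emph{shifted}. We use the following standard facts \cite{Frankl}. Applying a shift to both families preserves the cross $t$-intersecting property, closure under supersets, and the number of sets of each size. Finitely many shifts make both families shifted.

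\begin{lem}\label{shifted}
Let $(\ma,\mb)$ be $w$-optimal with $w(\ma),w(\mb)>1$. If both families are shifted, then $(\ma,\mb)$ is a threshold pair.
\end{lem}
\begin{proof}
We may assume that the pair is maximal. Indeed, the sets meeting every member of a shifted family in at least $t$ elements form a shifted family, so $(\ma,\mb)$ extends to a maximal shifted pair with the same weights. If the extension is a threshold pair, then $a,b\le k-2$ since both weights exceed $1$. Its minimal sets then have positive weight, so it equals $(\ma,\mb)$.

Since $\ma$ is shifted, for $A\in\ma$ and $B\in\mb$ we have
\begin{equation}\label{tight}
|A\cap B|=t,\ g\in A\cap B\quad\Longrightarrow\quad[g]\subseteq A\cup B.
\end{equation}
Otherwise we could replace $g$ in $A$ by a smaller element outside $A\cup B$.

Let $m$ be the largest element with $\ma^m\cup\mb^m\ne\emptyset$. Membership in either family depends only on the intersection with $[m]$. If $[k]\in\ma^m$, then $[k]-e\notin\ma$ for all $e\le m$, so $\ma=\{A:[m]\subseteq A\}$ and we are done by maximality. So assume that $[k]\notin\ma^m\cup\mb^m$.

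\begin{cl}\label{cl1}
For each $e\le m$, the members of $\ma$ avoiding $e$ have total weight at most $w(\ma)/4$, and likewise for $\mb$. Moreover $m\le2t$, and $m=1$ if $t=1$.
\end{cl}
\begin{proof}
If $A\in\ma^m$, $B\in\mb^m$ and $|A\cap B|=t$, then $A\cap B\subseteq[m]$, and \eqref{tight} gives $|A\cap[m]|+|B\cap[m]|=m+t$. Choose $a,b$ with $a+b=m+t$ such that
$$\mx=\{A\in\ma^m:|A\cap[m]|=a\},\qquad\my=\{B\in\mb^m:|B\cap[m]|=b\}$$
are not both empty. Lemma \ref{dominant} applies and gives the first assertion for $e=m$. The case $e<m$ follows because the families are shifted.

For $A\in\mx$ and $e\in[m]\bs A$, the set $A-m+e$ is a member of $\ma$ avoiding $m$. Each set arises in this way at most $a$ times. Hence $\frac34(m-a)\le\frac14a$, that is, $a\ge3m/4$. Similarly $b\ge3m/4$, so $t=a+b-m\ge m/2$. If $t=1$ and $m=2$, these bounds give $a+b\ge4>m+t$, which is impossible.
\end{proof}

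Let $\ell\le m$ be the largest integer such that both families are invariant under all permutations of $[\ell]$. If $\ell=m$, then $(\ma,\mb)$ is a threshold pair by maximality. Suppose that $\ell<m$. By Claim \ref{cl1}, we have $t\ge2$ and $\ell\le2t-1$.

For $1\le i\le\ell$, let $\ma_i$ consist of the sets $A\in\ma$ with $|A\cap[\ell]|=i$ and $\ell+1\notin A$ such that $A-e+(\ell+1)\notin\ma$ for one, and hence every, $e\in A\cap[\ell]$. Let $\ma_i^*$ consist of all these sets $A-e+(\ell+1)$. Invariance gives
$$w(\ma_i^*)=\frac{i}{\ell+1-i}\,w(\ma_i).$$
Define $\mb_i$ and $\mb_i^*$ in the same way. By the choice of $\ell$, we may assume that some $\ma_i$ is non-empty. Put $j=\ell+t-i$.

Suppose that $A^*\in\ma_i^*$, $B\in\mb$ and $|A^*\cap B|<t$. For every $e\in[\ell]\bs A^*$, the set $A=A^*-(\ell+1)+e$ belongs to $\ma_i$. Hence $e\in B$, $\ell+1\notin B$ and $|A\cap B|=t$. In particular $[\ell]\subseteq A\cup B$, while $A\cap B\subseteq[\ell]$ by \eqref{tight}. So $|B\cap[\ell]|=j$. Since $B-e+(\ell+1)$ meets $A$ in only $t-1$ elements, we obtain $B\in\mb_j$.

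By maximality such $A^*$ and $B$ exist, so $t\le i,j\le\ell$. The sets $A$ and $B$ both avoid $\ell+1$ and $|A\cap B|\le k-2$, so one of them has positive weight. Thus $\xi=w(\ma_i)/w(\ma)$ and $\eta=w(\mb_j)/w(\mb)$ are not both zero. We have also shown that $\ma\cup\ma_i^*$ and $\mb\bs\mb_j$ are cross $t$-intersecting. By symmetry, so are $\ma\bs\ma_i$ and $\mb\cup\mb_j^*$. Therefore Lemma \ref{two} applies with $p=i/(j-t+1)$ and $q=j/(i-t+1)$. Now
$$pq=\frac i{i-t+1}\cdot\frac j{j-t+1}\ge\left(\frac{2t-1}t\right)^2\ge\frac94,$$
so $\xi+\eta\ge5/9$. But $\xi,\eta\le1/4$ by Claim \ref{cl1} with $e=\ell+1$, a contradiction.
\end{proof}

\begin{lem}\label{unshift}
Every $w$-optimal pair $(\ma,\mb)$ with $w(\ma),w(\mb)>1$ is a threshold pair.
\end{lem}
\begin{proof}
By Lemma \ref{shifted} and induction on the number of shifts, we may assume that the $(e,f)$-shift of $(\ma,\mb)$ is a threshold pair $(\ma',\mb')\ne(\ma,\mb)$, with parameters $M,a,b$. Since some set was moved, $(\ma',\mb')$ is not invariant under $(e\,f)$, and we have $e\in M$ and $f\notin M$.

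If $a=|M|$, then $\ma$ has $2^{k-a}$ members, one of which has size $a$. So $\ma$ consists of the supersets of that member, and $\mb$ is determined by its size. The case $b=|M|$ is symmetric.

Otherwise both families contain all sets of size $k-1$. A member $A$ of $\ma^e\cap\ma^f$ would satisfy $A\in\ma'$ and $A-f\notin\ma'$, although $f\notin M$. So $\ma^e\cap\ma^f=\emptyset$. By Lemma \ref{dominant}, one of $\ma^e\cup\mb^e$ and $\ma^f\cup\mb^f$ is empty. The shift then acts on both families as the transposition $(e\,f)$, or on both as the identity, and the result follows.
\end{proof}

\begin{lem}\label{frankl}
For $c\ge2$, an optimal pair with a kernel is a Frankl pair.
\end{lem}
\begin{proof}
Let $(\mf,\mg)$ be optimal with kernel $K$. If $\mf=\{C\}$, then $\mf=\mn(C,k)$ and $\mg=\mn(C,t)$. So assume that $|\mf|,|\mg|>1$. Identify $K$ with $[k]$, and let $\ma$ consist of all subsets of $K$ containing $F\cap K$ for some $F\in\mf$. Define $\mb$ from $\mg$ in the same way. These families are cross $t$-intersecting, so maximality gives
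\begin{equation}\label{lift}
\mf=\left\{F\in\uu:F\cap K\in\ma\right\},\qquad\mg=\left\{G\in\uu:G\cap K\in\mb\right\}.
\end{equation}
Conversely, \eqref{lift} turns any pair in $2^{[k]}$ into cross $t$-intersecting families of partitions whose sizes are its weights. Hence $(\ma,\mb)$ is $w$-optimal, and Lemma \ref{unshift} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Combine Lemmas \ref{kernel} and \ref{frankl}.
\end{proof}

\section{Proof of Theorem \ref{matchings}}\label{S3}

In this section $c=2$, blocks are called edges, and $(\mf,\mg)$ is an optimal pair. By Lemma \ref{frankl}, it suffices to find one optimal pair with a kernel.

\subsection{Hexagons and fibres}

A \emph{hexagon} of $\mf$ is a set $\{F_1,F_2\}\subseteq\mf$ such that the symmetric difference of $F_1$ and $F_2$ is a $6$-cycle. Its \emph{base} is $T=F_1\cap F_2$. Two of the six vertices form a \emph{side}, a \emph{chord} or a \emph{diagonal} according as their distance on the cycle is $1$, $2$ or $3$. The two sides disjoint from a diagonal $\delta$ are \emph{parallel} to $\delta$. Let $F_3$ be the union of $T$ and the three diagonals.

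A \emph{witness} of the hexagon is a member $G\in\mg$ with $|G\cap T|<t$. It must contain a side from $F_1$ and a side from $F_2$. Being disjoint, these are the sides parallel to a diagonal $\delta$, the \emph{direction} of $G$. The only other edge that $G$ can have inside the six vertices is $\delta$, and so $|G\cap T|=t-1$. We call $G$ \emph{closed} if $\delta\in G$, and \emph{open} otherwise. A hexagon is \emph{proper} if it has witnesses of two different directions.

\begin{lem}\label{hexagon}
For a proper hexagon, every member of $\mf$ containing $T$ is one of $F_1,F_2,F_3$. If $F_3\in\mf$, then all witnesses are closed.
\end{lem}
\begin{proof}
The sides and diagonals form a copy of $K_{3,3}$. Its perfect matchings are the three sets $F_i\bs T$ and the three pairwise disjoint sets $O_\delta$ consisting of a diagonal $\delta$ and its parallel sides. If $T\subseteq F\in\mf$, then $F\bs T$ shares an edge with every witness, and hence with two of the sets $O_\delta$. So it is a perfect matching of $K_{3,3}$ other than these sets. Finally, an open witness has no edge in $F_3\bs T$.
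\end{proof}

Fix an edge $uv$. Define $\pi(F)=F$ if $uv\in F$, and $\pi(F)=F-ux-vy+uv+xy$ if $ux,vy\in F$ and $uv\notin F$. For any two perfect matchings,
\begin{equation}\label{lip}
|\pi(F)\cap\pi(G)|\ge|F\cap G|.
\end{equation}
Indeed, common edges avoiding $u$ and $v$ are kept. A single common edge at $u$ or $v$ is replaced by $uv$, and two common edges $ux,vy$ are replaced by $uv,xy$.

The \emph{fibre} over $R\in\pi(\mf)$ is the set $\{F\in\mf:\pi(F)=R\}$.

\begin{lem}\label{fibre}
Let $R\in\pi(\mf)$. Then the following hold.
\begin{itemize}
\item[\rm(i)] If $R\in\mf$, then for each other member $F$ of its fibre, $\mf$ contains the cell of the set of edges of $F$ avoiding $u$ and $v$.
\item[\rm(ii)] If $R\notin\mf$, then its fibre has at most two members. If it has two, they form a hexagon that has $uv$ as a diagonal and has a witness of direction other than $uv$.
\end{itemize}
\end{lem}
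\begin{proof}
The cell in (i) contains $F$ and $R$, so Lemma \ref{cell} applies. In (ii), maximality gives $G\in\mg$ with $|R\cap G|<t$. Every member of the fibre shares with $G$ an edge at $u$ or $v$, and is determined by $R$ and that edge. So there are at most two. Suppose there are two. Let $ux,vy\in G$ and $xx',yy'\in R$, and put $T=R-uv-xx'-yy'$. The two members are
\begin{equation}\label{label}
F_1=T+ux+x'v+yy',\qquad F_2=T+xx'+vy+y'u.
\end{equation}
They form a hexagon with cycle $u,x,x',v,y,y'$, and $G$ is a witness of direction $x'y'$.
\end{proof}

Call a fibre with two members as in (ii) a \emph{double fibre} for $uv$. We label it as in \eqref{label}, so that some witness contains $ux$ and $vy$. It is \emph{hard} if it has an open witness of direction $uv$. A hard fibre is proper. To every other double fibre we assign a \emph{spare} matching, as follows.
\begin{itemize}
\item If the hexagon is not proper, the fibre is \emph{simple}. Its spare is $T+xy+uy'+vx'$.
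\item If it is proper and has a closed witness of direction other than $uv$, the fibre is \emph{soft of the first kind}. Its spare is $T+uv+xy'+x'y$.
\item Otherwise the fibre is \emph{soft of the second kind}. Its spare is $T+uv+xy+x'y'$.
\end{itemize}
Let $\mf'$ consist of $\pi(\mf)$, all $F\in\mf$ with $\pi(F)\in\mf$, and all spares. Define $\mg'$ from $\mg$ in the same way.

\begin{lem}\label{cross}
The families $\mf'$ and $\mg'$ are cross $t$-intersecting.
\end{lem}
\begin{proof}
Every witness of a simple fibre contains $ux$ and $vy$. Hence each member of $\mf'$ contains a set of one of the following types, where $S$ and $T$ avoid $u$ and $v$:
\begin{itemize}
\item[(a)] $\pi(F)$ with $F\in\mf$;
\item[(b)] $S$, where $\mf$ contains the cell of $S$;
\item[(c)] $T+xy$, where $\mf$ contains the cells of $T+ux$ and $T+vy$;
\item[(d)] $T+uv$, where $T$ is the base of a soft fibre.
\end{itemize}
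We mark the corresponding objects for $\mg$ with a tilde. By symmetry, the following cases suffice.

\medskip\noindent{\bf Case 1.} The set for $\mg$ is $\pi(G)$, of type (a).

Use \eqref{lip} for type (a), and $|S\cap G|\ge t$ for type (b). For type (c), either $|T\cap G|\ge t$, or $|T\cap G|=t-1$ and $ux,vy\in G$, in which case $xy\in\pi(G)$. For type (d), we have $|T\cap G|\ge t-1$ and $uv\in\pi(G)$.

\medskip\noindent{\bf Case 2.} Both sets have type (b) or (c).

Apply Lemma \ref{cell} (iii) to one of $S$, $T+ux$ and one of $\tilde S$, $\tilde T+v\tilde y$. The $t$ common edges avoid $u$ and $v$, so they lie in both of our sets.

\medskip\noindent{\bf Case 3.} The set for $\mf$ has type (d), and the set for $\mg$ has type (b) or (c).

Let $Y$ be $\tilde S$ or $\tilde T$, respectively, and suppose that $|T\cap Y|<t$. In the cell of $\tilde S$, respectively $\tilde T+u\tilde x$, there are two members $G_1,G_2$ with $uv\notin G_i$ and $G_i\cap T=Y\cap T$. For type (b) take the two members not containing $uv$, and for type (c) use Lemma \ref{cell} (i). Both are witnesses of the soft fibre. As it is not hard, each of them contains $\{ux,vy\}$ or $\{uy',vx'\}$. They match $v$ differently, so they contain different ones. Hence the partners of $u$ and $v$ in $G_1$ and $G_2$ are four distinct vertices. But there are only two such partners for type (b), and three for type (c).

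\medskip\noindent{\bf Case 4.} Both sets have type (d).

Suppose that $|T\cap\tilde T|\le t-2$. Each member of the fibre of $\mg$ meets $T$ in at least $t-1$ edges, and has only one edge outside $\tilde T$ avoiding $u$ and $v$. So $|T\cap\tilde T|=t-2$, and $T$ contains both sides of that hexagon parallel to $uv$. By symmetry $xx',yy'\in\tilde T$. Then $|F_1\cap\tilde T|=t-1$, and $F_1$ is an open witness of direction $uv$ for the fibre of $\mg$. That fibre is therefore hard, a contradiction.
\end{proof}

\subsection{Counting the gains}

Each hard fibre for $uv$ costs one member in the passage from $\mf$ to $\mf'$. We compensate for it at other edges. A hexagon is a \emph{donor} for $uv$ if $uv$ is one of its sides or chords, and the hexagon is a hard fibre for the unique diagonal disjoint from $uv$. Then $\pi(F_1)$ and $\pi(F_2)$ are distinct members of the cell of $T+uv$, and we call the third member the \emph{target} of the donor. The \emph{target} of a soft fibre is its spare.

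In each case the target consists of $T$, $uv$ and two more edges, which we call the \emph{box} of the hexagon. The possibilities are as follows.
\begin{center}\small
\begin{tabular}{llll}
\hline
hexagon & cycle & pairs of parallel sides & box\\
\hline
donor, $uv$ a side & $u,v,y,p,q,x$ & $\{ux,yp\},\ \{vy,qx\},\ \{uv,pq\}$ & $\{xp,yq\}$\\
donor, $uv$ a chord & $u,z,v,y,p,x$ & $\{uz,yp\},\ \{vz,px\},\ \{ux,vy\}$ & $\{zp,xy\}$\\
soft, first kind & $u,x,x',v,y,y'$ & $\{ux,vy\},\ \{uy',vx'\},\ \{xx',yy'\}$ & $\{xy',x'y\}$\\
soft, second kind & $u,x,x',v,y,y'$ & $\{ux,vy\},\ \{uy',vx'\},\ \{xx',yy'\}$ & $\{xy,x'y'\}$\\
\hline
\end{tabular}
\end{center}

\begin{lem}\label{targets}
For a fixed edge $uv$, the following hold.
\begin{itemize}
\item[\rm(i)] The spares of the simple fibres are distinct and do not belong to $\mf$.
\item[\rm(ii)] No target belongs to $\pi(\mf)$.
\item[\rm(iii)] At most two donors have the same target.
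\item[\rm(iv)] The target of a soft fibre is not the target of a donor or of another soft fibre.
\end{itemize}
\end{lem}
\begin{proof}
(i) A witness $G$ of a simple fibre meets the spare in only $t-1$ edges, so the spare is not in $\mf$. Suppose that a simple fibre with data $T_0,x_0,y_0$ has the same spare. Then $T_0+x_0y_0=T+xy$, so $|G\cap T_0|<t$. Thus $G$ is also a witness of that fibre, which gives $x_0=x$, $y_0=y$ and $T_0=T$. The spare determines $x'$ and $y'$, so the fibres coincide.

For the other parts, fix a target $Z$. Call $G\in\mg$ \emph{tight} if $|G\cap(Z-uv)|<t$. A witness containing no edge of the box is tight. A tight member is a witness of \emph{every} hexagon with target $Z$.

(ii) Take a hexagon with target $Z$. For a donor, let $G$ be an open witness whose direction is disjoint from $uv$. For a soft fibre, let $G$ be a witness of direction other than $uv$; it is open if the fibre is of the second kind. By the table, $G$ is tight and matches $u$ and $v$ within the six vertices. If $F\in\mf$ and $\pi(F)=Z$, then $F$ shares with $G$ an edge at $u$ or $v$, and this forces $T\subseteq F$. Since $Z\ne\pi(F_1),\pi(F_2)$, Lemma \ref{hexagon} shows that $F=F_3$ and that all witnesses are closed. So the hexagon is soft of the first kind. But then $\pi(F_3)=F_3\ne Z$.

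\begin{cl}\label{cl2}
Distinct hexagons with target $Z$ have distinct boxes.
\end{cl}
\begin{proof}
Otherwise they have the same base, and hence the same witnesses. By Lemma \ref{hexagon}, they are two of the three $2$-subsets of $\{F_1,F_2,F_3\}$, and all witnesses are closed. So neither is a donor. If $\{F_1,F_2\}$ is a double fibre for $uv$, then $uv\in F_3$, and $F_3$ lies in no double fibre for $uv$.
\end{proof}

For a vertex $\alpha$, let $f(\alpha)$ be the edge of $Z$ containing it.

\begin{cl}\label{cl3}
Let $G$ be tight, with $uv\notin G$ and $u\alpha,v\beta\in G$. Let $H$ be a hexagon with target $Z$.
\begin{itemize}
\item[\rm(a)] If $\alpha\beta\in Z$, then $H$ is in the second or fourth row of the table, and its box contains $\alpha\beta$.
\item[\rm(b)] If $\alpha\beta\notin Z$, let $\alpha^*$ be the $G$-partner of the $Z$-partner of $\alpha$, and define $\beta^*$ likewise. Then the box of $H$ is $\{f(\alpha),f(\alpha^*)\}$ or $\{f(\beta),f(\beta^*)\}$, or else $H$ is in the third row and its box is $\{f(\alpha),f(\beta)\}$.
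\end{itemize}
\end{cl}
\begin{proof}
Being a witness of $H$, the matching $G$ contains one of the listed pairs of sides. This pair is not $\{uv,pq\}$. It is not $\{xx',yy'\}$ either, because a soft fibre has no open witness of direction $uv$. The first two pairs in each of the first three rows give $\alpha\beta\notin Z$ and the conclusion of (b). The pair $\{ux,vy\}$ in the second row and the first two pairs in the fourth row give (a).
\end{proof}

(iii) A donor is proper, so it has a witness $G$ containing one of the first two pairs in its row. This witness contains no edge of the box, so it is tight, and it falls under Claim \ref{cl3} (b). This leaves at most two possible boxes for a donor with target $Z$. Now apply Claim \ref{cl2}.

(iv) By Claim \ref{cl2}, it suffices to show that any hexagon $H$ with target $Z$ has the same box as the given soft fibre.

For the first kind, we may choose the labels so that some witness contains $ux$, $vy$ and $x'y'$. It is tight, and all three boxes in Claim \ref{cl3} (b) equal $\{xy',x'y\}$.

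For the second kind, some open witness contains $ux$ and $vy$. By Claim \ref{cl3} (a), $H$ is in the second or fourth row and its box contains $xy$. Take a witness $G'$ of the soft fibre with another direction. If $uy',vx'\in G'$, then $G'$ is open, and Claim \ref{cl3} (a) puts $x'y'$ in the box of $H$. Otherwise $uv,xx',yy'\in G'$. Then $G'$ is tight, so it is a witness of $H$. A witness contains no chord, so $H$ is in the fourth row, and $G'$ has direction $uv$ in $H$. Hence $G'$ matches the four vertices of the box among themselves. Since $xx'\in G'$, the box again contains $x'y'$.
\end{proof}

\begin{lem}\label{nohard}
An optimal pair has no hard fibres. For every edge $uv$, the pair $(\mf',\mg')$ is optimal.
\end{lem}
\begin{proof}
Let $h_{uv}$ and $d_{uv}$ be the numbers of hard fibres and of donors of $\mf$ for $uv$. Exactly four sides or chords are disjoint from a given diagonal, so
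\begin{equation}\label{count}
\sum_{uv}d_{uv}=4\sum_{uv}h_{uv}.
\end{equation}
Spares of simple fibres do not contain $uv$, while all targets do. So Lemmas \ref{fibre} and \ref{targets} give $|\mf'|=|\mf|-h_{uv}$. Using Lemma \ref{cross}, extend $(\mf',\mg')$ to a maximal pair. By Lemma \ref{cell} (ii), its first family contains the targets of all donors of $\mf$. By Lemma \ref{targets}, it therefore has at least $|\mf|-h_{uv}+d_{uv}/2$ members.

Put $\gamma_{uv}=d_{uv}/(2|\mf|)$ and $\lambda_{uv}=h_{uv}/|\mf|\le1/2$, and define $\gamma'_{uv},\lambda'_{uv}$ from $\mg$. Optimality gives
$$(1+\gamma_{uv}-\lambda_{uv})(1+\gamma'_{uv}-\lambda'_{uv})\le1.$$
By Lemma \ref{concave},
\begin{equation}\label{each}
\gamma_{uv}+\gamma'_{uv}\le2(\lambda_{uv}+\lambda'_{uv}).
\end{equation}
By \eqref{count} and its analogue for $\mg$, the two sides of \eqref{each} have the same sum over all edges. So equality holds for every $uv$.

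Suppose that $\mf$ has a hard fibre for $\delta$. Take an open witness $G$ of direction $\delta$ and a side $uv\in G$. The hexagon is a donor for $uv$, so $\gamma_{uv}>0$. Since $G$ lies in no double fibre for $uv$, we have $\lambda'_{uv}<1/2$. Then \eqref{each} is strict by Lemma \ref{concave}, a contradiction. The same argument applies to $\mg$. Hence $|\mf'|=|\mf|$ and $|\mg'|=|\mg|$ for every $uv$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{matchings}]
Fix a perfect matching $K$, and choose an optimal pair maximizing
$$\sum_{F\in\mf}|F\cap K|+\sum_{G\in\mg}|G\cap K|.$$
Let $uv\in K$, and pass to the optimal pair $(\mf',\mg')$. A fibre over $R\in\mf$ is unchanged. A fibre $\{F\}$ over $R\notin\mf$ is replaced by $\{R\}$, and $|R\cap K|>|F\cap K|$. A double fibre is replaced by $T+uv+xx'+yy'$ and a spare containing $T$. By \eqref{label}, this also increases the sum strictly.

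Therefore $\pi(\mf)\subseteq\mf$, and likewise $\pi(\mg)\subseteq\mg$. By Lemma \ref{fibre} (i), the points $u$ and $v$ are equivalent. As this holds for every $uv\in K$, an edge that is a union of classes belongs to $K$. So $K$ is a kernel by Lemma \ref{classes}, and $(\mf,\mg)$ is a Frankl pair by Lemma \ref{frankl}.
\end{proof}

\section{Proofs of Theorems \ref{stars} and \ref{sum}}\label{S4}

Write $d=k-t$ and $\rho_j=P(j)/P(j-1)=\binom{cj-1}{c-1}$.

\begin{proof}[\bf Proof of Theorem \ref{stars}]
By Theorems \ref{main} and \ref{matchings}, we need only compare Frankl pairs. Let $\Pi(r,s)$ be the product of sizes for $a=t+r$ and $b=t+s$, so that $m=t+r+s$ and $\Pi(0,0)=P(d)^2$. We have
$$\sqrt{\Pi(1,1)}-P(d)=P(d-2)\big((t+2-\rho_d)\rho_{d-1}-t-1\big).$$
The last factor increases with $t$. At $t=\rho_d-1$ it equals $\rho_{d-1}-\rho_d<0$. At $t=\rho_d$ it equals $2\rho_{d-1}-\rho_d-1$, which is positive for large $d$. So stars are not optimal for $t\ge\rho_d$.

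Now let $t<\rho_d$. Then $\Pi(1,1)<P(d)^2$, and
$$P(d)^2-\Pi(1,0)=P(d-1)^2(\rho_d-1)(\rho_d-t)>0.$$
Put $\varphi(r)=\binom{t+2r}rP(d-r)$. Since $N(m,a)\le\binom maP(k-a)$ and $(m!)^2\le(t+2r)!\,(t+2s)!$, we have $\Pi(r,s)\le\varphi(r)\varphi(s)$. For large $d$, Lemma \ref{phi} gives $\varphi(r)\le\frac23P(d)$ for $r\ge2$, while $\varphi(0),\varphi(1)\le\frac43P(d)$. Hence $\Pi(r,s)<P(d)^2$ for all $(r,s)\ne(0,0)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sum}]
Let $(\mf,\mg)$ have maximum sum. It is a maximal pair. Let $x,y$ be distinct points of a block shared by some $F\in\mf$ and $G\in\mg$. Suppose that they are inequivalent, and assume that $|\partial\mf|\ge|\partial\mg|$. Delete $\partial\mg$ from $\mg$, which does not remove $G$. Add to $\mf$ the cell of $E^-$ for every $E\in\partial\mf$. By Lemma \ref{boundary} we obtain a pair. The new members include all the partitions $(x\,y)E$, and at least one partition that does not separate $x$ and $y$. So the sum increases, a contradiction.

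Thus every shared block lies in a class. By Lemma \ref{classes}, any partition containing all classes of size $c$ is a kernel. As in Lemma \ref{frankl}, the pair has the form \eqref{lift}, where $w(\ma)+w(\mb)$ is maximum among pairs with $[k]$ in both families. It suffices to show that one of the two weights is $1$. For this purpose we may assume that $\ma$ and $\mb$ are shifted.

Let $m$ be the largest element with $\ma^m\cup\mb^m\ne\emptyset$. Suppose that $[k]\notin\ma^m\cup\mb^m$. We may assume that $\ma^m\ne\emptyset$ and $w(\ma^m)\ge w(\mb^m)$. By \eqref{weight}, the pair formed by $\ma\cup\{A-m:A\in\ma^m\}$ and $\mb\bs\mb^m$ has a larger sum, a contradiction.

So we may assume that $[k]\in\ma^m$. As in Lemma \ref{shifted}, $\ma=\{A:[m]\subseteq A\}$. The maximum sum is therefore $\sigma(m):=N(m,m)+N(m,t)$. For $t\le i<k$,
$$\sigma(i+1)-\sigma(i)=\binom i{t-1}D(d,i-t+1)-D(k-i,1).$$
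This is non-negative by repeated use of Lemma \ref{growth}. For $i=k-1$ it is positive, since $D(d,d)>0=D(1,1)$. Hence $m=k$ and $w(\ma)=1$.
\end{proof}

\section{Inequalities}\label{S5}

\begin{lem}\label{two}
Let $p,q>0$ with $pq\ge1$, and let $\xi,\eta\in[0,1]$, not both zero. Suppose that $(1+p\xi)(1-\eta)\le1$ and $(1-\xi)(1+q\eta)\le1$. Then $\xi+\eta\ge1-\frac1{pq}$. If $p=q$, then $\xi,\eta\ge1-\frac1p$.
\end{lem}
\begin{proof}
The hypotheses force $\xi,\eta>0$, and can be written as $\frac1\eta\le1+\frac1{p\xi}$ and $\frac1\xi\le1+\frac1{q\eta}$. Substituting each into the other gives
$$\xi\ge\left(1-\frac1{pq}\right)\frac q{q+1},\qquad\eta\ge\left(1-\frac1{pq}\right)\frac p{p+1}.$$
Both assertions follow, since $\frac p{p+1}+\frac q{q+1}\ge1$ when $pq\ge1$.
\end{proof}

\begin{lem}\label{growth}
For $c\ge2$ and $0\le j\le n$, we have $D(n+1,j+1)\ge cn\,D(n,j)$.
\end{lem}
\begin{proof}
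Take a partition of a $cn$-set avoiding $j$ given disjoint blocks. Add a new block $e$, and exchange a fixed point $x\in e$ with one of the $cn$ old points $y$. The two altered blocks meet $e$ and differ from $e$, so the result avoids $e$ and the $j$ given blocks. The block containing $e\bs\{x\}$ determines $y$, so this map is injective.
\end{proof}

\begin{lem}\label{concave}
Let $\gamma,\gamma'\ge0$ and $\lambda,\lambda'\in[0,\frac12]$ satisfy $(1+\gamma-\lambda)(1+\gamma'-\lambda')\le1$. Then $\gamma+\gamma'\le2(\lambda+\lambda')$. The inequality is strict if $\gamma>0$ and $\lambda'<\frac12$.
\end{lem}
\begin{proof}
Put $z=\gamma-\lambda$ and $z'=\gamma'-\lambda'$. If $z,z'\le0$, then $\gamma+\gamma'\le\lambda+\lambda'$, and both assertions follow. If $z>0$, then $z'<0$ and $z\le-z'/(1+z')\le-2z'$, where the last step is strict if $\lambda'<\frac12$. This gives $\gamma+\gamma'\le\lambda+2\lambda'-\gamma'$, strictly in that case. If $z'>0$, the symmetric argument gives $\gamma+\gamma'\le2\lambda+\lambda'-\gamma$.
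\end{proof}

\begin{lem}\label{phi}
Fix $c\ge2$ and let $d$ be sufficiently large. If $t<\rho_d$ and $2\le r\le d$, then $\binom{t+2r}rP(d-r)\le\frac23P(d)$.
\end{lem}
\begin{proof}
The left side divided by $P(d)$ is at most
$$Q_r=\frac1{r!}\prod_{i=0}^{r-1}\frac{\rho_d+2r}{\rho_{d-i}}.$$
We have $\rho_d+2r\le3\rho_d$ and $\rho_j/\rho_d\ge(j/(cd))^{c-1}$. Also $\prod_{i<r}\frac{d-i}d\ge(d!/d^d)^{r/d}\ge3^{-r}$. Hence $Q_r\le(3(3c)^{c-1})^r/r!$, which is at most $2/3$ for all $r\ge r_0(c)$. For each fixed $r$ with $2\le r<r_0(c)$, we have $Q_r\to1/r!\le1/2$ as $d\to\infty$.
\end{proof}

\end{document}
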